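\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\psibar{\bar{\psi}}

\begin{document}

\title{Superconductivity at arbitrary repulsion in an asymmetric $sp$-orbital ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze spinless fermions on an optical ladder with coupled $s$ and $p$ orbitals and a local interaction $U$. Repulsion is known to give dominant pairing in this ladder when $U$ is small and the band parameters obey an additional inequality. We remove each of these restrictions in turn. At weak coupling, the asymmetric ladder is superconducting for all hoppings, at every generic filling with four Fermi points. For small interorbital tunneling and equal or nearly equal intraorbital hoppings, superconductivity occurs at every finite $U>0$. A monotonicity property of the Bethe ansatz equations, proved here, shows that pair transfer between the orbitals is relevant at all $U$. The pairing exponent is obtained exactly in this limit and can be arbitrarily small. We also correct the phase diagram of the symmetric ladder.
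\end{abstract}

\maketitle

\section{Introduction}

Higher orbitals give cold atoms an internal degree of freedom whose energy and mobility are set by the lattice potential~\cite{Wirth}. A simple example is the ladder with $s$ orbitals on one leg and $p$ orbitals on the other~\cite{LZL}. A closely related band structure has been realized in a shaken lattice~\cite{Kang}. Li and Liu~\cite{LiLiu} predicted that repulsive dipolar fermions on this ladder can be superconducting, in the one-dimensional sense that the pair correlation has the slowest decay. Their derivation needs a weak interaction and a positive sign for a certain combination $Y$ of couplings. At larger repulsion they expected an orbital density wave (ODW).

The mechanism goes back to work on two-band spinless fermions, in which pair transfer between the bands opens a gap~\cite{LLH,Starykh}. Ledermann and Le~Hur~\cite{LLH} showed at weak coupling that unequal Fermi velocities then favor pairing. For quantum wires, Meyer, Matveev and Larkin~\cite{MML} argued that the gap survives at any interaction strength near the threshold of the second subband. Their couplings are known only in limiting cases, and they did not determine which correlation dominates. Later work treated the critical behavior at the threshold~\cite{Sitte,Meng}. Simulations of a flat-band ladder with strong repulsion found bound pairs, but with dominant charge order~\cite{Mahyaeh}. Controlled pairing at strong repulsion is known for doped insulators, through a different mechanism~\cite{CrepelFu}.

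In this article, we extend the superconducting phase of the $sp$ ladder in two directions. First, we solve the weak-coupling problem for all hoppings, and find that the condition on $Y$ is unnecessary. Second, we treat arbitrary $U$ by expanding in the interorbital tunneling. For equal intraorbital hoppings and unequal orbital energies, we prove that pair transfer is relevant at every $U>0$ and every partial orbital polarization, however far from the threshold. Pairing dominates in a nonempty range of parameters for every finite $U$. The latter conclusion also holds for the Hamiltonian of Ref.~\cite{LiLiu} with a small hopping difference, where we obtain the superconducting range in closed form. The inequalities behind these results are exact. Phases are inferred from them by standard bosonization and renormalization group (RG) arguments.

\section{Model}

With $C_j^\dag=[a_s^\dag(j),a_p^\dag(j)]$, the Hamiltonian is
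\bea
H&=&\sum_j \Big( C_j^\dag
\left[\begin{array}{cc}-t_s&-t_{sp}\\ t_{sp}&t_p\end{array}\right]
C_{j+1}+h.c.\Big)\nn\\
&&+\Delta\sum_j C_j^\dag\sigma_zC_j+U\sum_j n_s(j)n_p(j).
\label{eq:H}
\eea
The hoppings are positive, and the filling $n=n_s+n_p$ lies in $(0,1)$. The offset $\Delta$ is set by the relative depth of the two wells. For $\Delta=0$ this is the model of Ref.~\cite{LiLiu}, up to a chemical potential. We write
\[
t=(t_s+t_p)/2,\qquad \delta t=t_p-t_s,
\]
and call the ladder symmetric if $\delta t=\Delta=0$.

The Bloch Hamiltonian is $h_0+h_y\sigma_y+h_z\sigma_z$, with $h_0=\delta t\cos k$, $h_y=2t_{sp}\sin k$ and $h_z=\Delta-2t\cos k$. The bands $E_\pm=h_0\pm|\vec h|$ do not overlap, so only $E_-$ is occupied at $U=0$. Its eigenvector is $[i\sin(\theta/2),\cos(\theta/2)]^T$, where $(h_z,h_y)=|\vec h|(\cos\theta,\sin\theta)$. At chemical potential $\mu$, the Fermi points are given by the roots $c=\cos k$ of
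\bea
p(c)&=&(E_+-\mu)(E_--\mu)\label{eq:p}\\
&=&(\delta t\,c-\mu)^2-(\Delta-2tc)^2-4t_{sp}^2(1-c^2).\nn
\eea
Since $p$ is quadratic, there are two or four Fermi points. We exclude fillings at which a Fermi velocity vanishes.

Consider four Fermi points $\pm k_A,\pm k_B$ with $0<k_A<k_B<\pi$ and speeds $v_A,v_B$. Define
\[
\alpha=\theta(k_A),\qquad \beta=\theta(k_B),\qquad v_+=(v_A+v_B)/2 .
\]
Both angles lie in $(0,\pi)$. We place the fields $\psi_A,\psibar_A,\psi_B,\psibar_B$ at $k_A,-k_A,-k_B,k_B$, so that barred and unbarred fields move in opposite directions.

The interaction is $U\sum_j(a_sa_p)^\dag a_sa_p$. By antisymmetry, two Bloch states with angles $\theta$ and $\theta'$ enter $a_sa_p$ with amplitude $i\sin[(\theta-\theta')/2]$. Hence
\bea
-ia_sa_p&\to&\sin\alpha\,\psi_A\psibar_A-\sin\beta\,\psi_B\psibar_B\nn\\
&&+\sin\tfrac{\alpha-\beta}{2}\,\big[e^{i(k_A+k_B)x}\psi_A\psibar_B\nn\\
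&&\qquad+e^{-i(k_A+k_B)x}\psi_B\psibar_A\big].
\label{eq:singlet}
\eea
We have omitted co-moving pairs, which do not enter the one-loop flow. The forward scattering couplings $g_2$ and the pair transfer $g_3$ are therefore
\bea
&&g_2^{AA}=U\sin^2\alpha,\qquad g_2^{BB}=U\sin^2\beta,\nn\\
&&g_2^{AB}=U\sin^2\tfrac{\alpha-\beta}{2},\quad g_3=-U\sin\alpha\sin\beta.
\label{eq:g}
\eea
A four-fermion Umklapp term appears only if $k_A+k_B=\pi$. Equation~(\ref{eq:g}) agrees with Ref.~\cite{LiLiu} except for $g_2^{AB}$, given there as $U$. This coupling acts between fermions at $k_A$ and $k_B$ in the same band, so the Pauli principle requires it to vanish as $k_A\to k_B$.

Without Umklapp scattering, the bosonized theory at any coupling strength has the form
\be
{\cal L}=\tfrac12\partial_t\vartheta^T{\sf V}^{-1}\partial_t\vartheta
-\tfrac12\partial_x\vartheta^T{\sf D}\,\partial_x\vartheta
-g\cos(\sqrt{8\pi}\vartheta_o).
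\label{eq:L}
\ee
Here $\vartheta=(\vartheta_A,\vartheta_B)^T$ are the phase fields, $\psi_\nu\psibar_\nu\propto e^{-i\sqrt{4\pi}\vartheta_\nu}$, and $\vartheta_{c,o}=(\vartheta_B\pm\vartheta_A)/\sqrt2$. For free fermions ${\sf V}={\sf D}={\rm diag}(v_A,v_B)$.

If $g$ is relevant, $\vartheta_o$ is pinned and an orbital gap opens. Integrating out the massive $\vartheta_o$ generates only terms with four or more derivatives. This leaves ${\cal L}=[\chi(\partial_t\vartheta_c)^2-{\cal D}(\partial_x\vartheta_c)^2]/4$, with
\[
\chi=\sum_{\nu\nu'}({\sf V}^{-1})_{\nu\nu'},\qquad
{\cal D}=\sum_{\nu\nu'}{\sf D}_{\nu\nu'} .
\]
These are the total compressibility, $\chi=\pi\,\partial n/\partial\mu$, and the charge stiffness of the theory with $g=0$. The pair field is proportional to $e^{-i\sqrt{2\pi}\vartheta_c}$. The ODW operator $C^\dag\sigma_yC$ contains $e^{i\sqrt{2\pi}\varphi_c}$, with $\varphi_c$ dual to $\vartheta_c$. Their correlations decay as~\cite{LLH,LiLiu}
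\be
C_{\rm SC}\sim x^{-1/\gamma},\quad |C_{\rm ODW}|\sim x^{-\gamma},\quad
\gamma=\tfrac12\sqrt{\chi{\cal D}}.
\label{eq:gamma}
\ee
To establish superconductivity we must show that $g$ is relevant and that $\gamma>1$.

\section{Quantum phases of the symmetric case}

Under $a_p(j)\to(-1)^ja_p(j)$ the hopping term becomes
\be
\sum_jC_j^\dag\Big[-t+\frac{\delta t}{2}\sigma_z+(-1)^jt_{sp}\sigma_x\Big]C_{j+1}+h.c.
\label{eq:gauge}
\ee
The symmetric ladder thus conserves the total $\sigma_x$ at every $U$. In the original variables the conserved charge is $\sum_j(-1)^jC_j^\dag\sigma_xC_j$. It rotates $C_j^\dag\sigma_yC_j$ into $(-1)^jC_j^\dag\sigma_zC_j$, so these two operators have identical correlations in any eigenstate of the charge.

This excludes the ODW phase with pinned $\vartheta_o$ proposed for this case in Ref.~\cite{LiLiu}. In that phase, algebraic density correlations occur only at multiples of $k_B-k_A=\pi-2k_A$. The symmetry demands one at $2k_A$ as well, which is impossible at incommensurate filling.

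To find the weak-coupling phases, note that $\beta=\pi-\alpha$ and $v_A=v_B=v$. Define $R_\pm=(\psi_A\pm i\psi_B)/\sqrt2$ and $L_\pm=(\psibar_A\mp i\psibar_B)/\sqrt2$, and put $X=R_+L_-$, $X'=R_-L_+$. Equation~(\ref{eq:singlet}), with Umklapp included, gives
\[
{\cal H}_{\rm int}=U\big[X^\dag X+X'^\dag X'-\cos2\alpha\,(X^\dag X'+h.c.)\big].
\]
This is the continuum Hubbard interaction, with the magnitude of backscattering reduced by $|\cos2\alpha|$. The flow is $dy_\parallel/dl=-y_\perp^2$, $dy_\perp/dl=-y_\parallel y_\perp$~\cite{Giamarchi}, starting from $y_\parallel=U/\pi v$ and $|y_\perp|=|y_\parallel\cos2\alpha|$.

With repulsion, $y_\parallel>|y_\perp|$ and both modes stay gapless. The ODW correlation decays with exponent $K_c+1/K_o<2$, where $K_c<1$ and $K_o>1$ are the Luttinger parameters in the $\pm$ basis. The singular ODW structure factor seen numerically in Ref.~\cite{LiLiu} therefore does not require a gap.

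With attraction, a gap opens unless $\cos2\alpha=0$, and the sign of $\cos2\alpha$ selects $X-X'$ or $X+X'$. The first is the pair density wave (PDW) of Ref.~\cite{LiLiu}. The second is the uniform pairing $\psi_A\psibar_A-\psi_B\psibar_B$, called SC$^-$. Since $|\tan\alpha|=(t_{sp}/t)\tan k_A$, the PDW occurs for $t_{sp}\tan k_A<t$, and SC$^-$ for $t_{sp}\tan k_A>t$.

\section{Quantum phases of the asymmetric case at weak coupling}

In this section $U\to0$ at fixed, arbitrary band parameters. With two Fermi points, the only coupling between opposite movers is $U\sin^2\theta(k_F)$. The ladder is then a one-component Luttinger liquid, and pairing dominates only for $U<0$.

With four Fermi points and $k_A+k_B\ne\pi$, the one-loop equations of Ref.~\cite{LLH} reduce to~\cite{MML}
\be
dY/dl=G^2/\pi,\qquad dG/dl=GY/\pi,
\ee
where
\bea
Y&=&\frac{g_2^{AB}}{v_+}-\frac{g_2^{AA}}{2v_A}-\frac{g_2^{BB}}{2v_B},\nn\\
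G&=&\frac{|g_3|}{v_+}\sqrt{\frac{1+\gamma_0^2}{2}},\qquad
\gamma_0=\frac{v_+}{\sqrt{v_Av_B}}\ge1 .
\eea
The flow conserves $Y^2-G^2$, and $G$ runs to strong coupling exactly when $Y+G>0$. In that case Eq.~(\ref{eq:gamma}) gives $\gamma=\gamma_0+O(U)$.

The velocities and the couplings are not independent. With $c_\nu=\cos k_\nu$, Eq.~(\ref{eq:p}) reads $p=-4(t_st_p-t_{sp}^2)(c-c_A)(c-c_B)$. At a Fermi point, $|\partial_kp|=2|\vec h|v_\nu$ and $\sin k=|\vec h|\sin\theta/2t_{sp}$. Therefore
\be
\frac{v_A}{\sin\alpha}=\frac{v_B}{\sin\beta}
=\frac{|t_st_p-t_{sp}^2|\,|c_A-c_B|}{t_{sp}} .
\label{eq:identity}
\ee
Combining this identity with Eq.~(\ref{eq:g}) gives
\be
\frac{v_+Y}{U}=\sin^2\frac{\alpha-\beta}{2}-\frac{(\sin\alpha+\sin\beta)^2}{4}.
\label{eq:Y}
\ee
For $U>0$ we use $v_+G\ge U\sin\alpha\sin\beta$ and obtain
\bea
\frac{v_+(Y+G)}{U}&\ge&\sin^2\frac{\alpha-\beta}{2}-\frac{(\sin\alpha-\sin\beta)^2}{4}\nn\\
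&=&\frac{(\cos\alpha-\cos\beta)^2}{4}.
\label{eq:square}
\eea
The right side cannot vanish. Indeed, at a Fermi point $h_z=(h_0-\mu)\cos\theta$, so
\be
c=\frac{\Delta+\mu\cos\theta}{2t+\delta t\cos\theta},
\label{eq:c}
\ee
and $\alpha=\beta$ would force $k_A=k_B$. Weak repulsion thus always opens the orbital gap. Since $g_3<0$, the pair field is $\psi_A\psibar_A+\psi_B\psibar_B$, called SC$^+$.

Pairing dominates unless $v_A=v_B$, which by Eq.~(\ref{eq:identity}) requires $\cos\alpha=-\cos\beta$. Inserting Eq.~(\ref{eq:c}) into $\cos^2k+\sin^2k=1$ shows that $\cos\alpha$ and $\cos\beta$ are the roots $w$ of
\[
(\Delta+\mu w)^2+\frac{(\Delta\delta t-2t\mu)^2}{4t_{sp}^2}(1-w^2)=(2t+\delta t\,w)^2 .
\]
Opposite roots need a vanishing linear term, that is, $\mu\Delta=2t\,\delta t$. In the same way Eq.~(\ref{eq:p}) shows that $k_A+k_B=\pi$ needs $\mu\,\delta t=2t\Delta$. In an asymmetric ladder each condition holds for at most one $\mu$. If only one of $\Delta$ and $\delta t$ is nonzero, then $\mu<0$ and neither holds.

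We conclude that \emph{the weakly repulsive asymmetric ladder is in the SC$^+$ phase whenever it has four Fermi points}, apart from at most two fillings, and
\be
\gamma=\frac{\sin\alpha+\sin\beta}{2\sqrt{\sin\alpha\sin\beta}}+O(U)>1 .
\ee
For $\Delta=0$ there is no exceptional filling.

As an example, take the typical lattice values $t_s=t_{sp}=0.1t_p$ and $\Delta=0$. The second pair of Fermi points appears at $\mu=-2t_s$, where $c_B=0$, so the whole range $1/2<n<1$ is superconducting. As $n\to1$ we have $\alpha-\beta\to0$, and Eq.~(\ref{eq:Y}) gives $Y<0$. This part of the range lies outside the regime $Y/U>0$ treated in Ref.~\cite{LiLiu}.

With attraction, the condition $Y+G>0$ becomes
\be
\sin^2\frac{\alpha-\beta}{2}<\sin\alpha\sin\beta
\Big(\gamma_0^2+\sqrt{\tfrac12(1+\gamma_0^2)}\Big).
\ee
The phase is SC$^-$ when this holds, and has two gapless modes otherwise.

\section{Quantum phases of the asymmetric case at arbitrary repulsion}

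We now fix any $U>0$ and take $t_{sp}$ small at fixed densities. We begin with $\delta t=0$ and $\Delta>0$. By Eq.~(\ref{eq:gauge}), the ladder at $t_{sp}=0$ is a Hubbard chain in a Zeeman field. Below the saturation value $\Delta_c(U,n)$ it has $0<n_s<n/2$ and is a two-component Luttinger liquid~\cite{FK,Book}.

We take the densities to be incommensurate. Operators that move an odd number of fermions between the orbitals then oscillate in space, and so do all backscattering terms. The leading perturbation is the pair transfer in Eq.~(\ref{eq:L}), with $g\propto t_{sp}^2$.

The coefficient of $t_{sp}^2$ is nonzero at small $U$ by Eq.~(\ref{eq:g}). At low density it follows from the two-body problem for all $U$. The state $\sum_ja_s^\dag(j)a_p^\dag(j)|0\rangle$ is a zero-energy eigenstate of Eq.~(\ref{eq:H}) at $U=t_{sp}=0$. The $T$ matrix at energy $E\simeq-4t$ therefore replaces $U$ in $g_3$ by $U/(1-U/E)\simeq U/(1+U/4t)$, which never vanishes. Elsewhere we make the usual assumption that this symmetry-allowed coefficient has no accidental zero. Its sign does not affect the exponents.

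\paragraph*{Exact exponents.---}
We use the following results of Refs.~\cite{Woy,FK,Book}. Let $u=U/4t$, and let $f_m$ denote the function
\[
f_m(y)=\frac1\pi\frac{mu}{y^2+m^2u^2}
\]
as well as convolution with it, so that $f_1f_1=f_2$. The ground state fills the charge momenta in $[-Q,Q]$ and the orbital (spin) rapidities in $[-\Lambda,\Lambda]$. Let $P_c$ and $P_o$ restrict functions to $[-q,q]$, with $q=\sin Q>0$, and to $[-\Lambda,\Lambda]$. The dressed charges solve
\be
\xi^a=e_a+FP\xi^a,\qquad
F=\left[\begin{array}{cc}0&f_1\\ f_1&-f_2\end{array}\right],
\label{eq:xi}
\ee
where $a=c,o$, $P={\rm diag}(P_c,P_o)$, and $e_a$ is a constant unit vector. With $Z_{ac}=\xi^a_c(q)$ and $Z_{ao}=\xi^a_o(\Lambda)$, the low-lying energies on $L$ sites are
\be
\delta E=\frac{2\pi}{L}\sum_{a}v_a\Big[\tfrac14(Z^{-1}\delta{\bf N})_a^2+(Z^T{\bf d})_a^2\Big].
\label{eq:fss}
\ee
Here $v_c$ and $v_o$ are the mode velocities, $\delta{\bf N}=(\delta N,\delta N_s)$, and ${\bf d}$ contains the current quantum numbers. A flux shifts only $d_c$. Saturation corresponds to $\Lambda\to0$. The limit $\Delta\to0$ corresponds to $\Lambda\to\infty$, where
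\be
Z\to\left[\begin{array}{cc}\xi_0&0\\ \xi_0/2&1/\sqrt2\end{array}\right],
\qquad 1<\xi_0<\sqrt2 .
\label{eq:Zinf}
\ee

Write $z_c=Z_{cc}$ and $z_o=Z_{co}$. Pair transfer has $\delta{\bf N}=(0,2)$ and ${\bf d}=0$, so its scaling dimension is
\be
\eta=(z_c^2+z_o^2)/(\det Z)^2 .
\label{eq:eta}
\ee
Reading $\chi$ and ${\cal D}$ from Eq.~(\ref{eq:fss}), we also have
\be
\gamma^2=\frac14\Big(\frac{z_c^2}{v_c}+\frac{z_o^2}{v_o}\Big)
\big(v_cz_c^2+v_oz_o^2\big).
\label{eq:gammaBA}
\ee

\paragraph*{Relevance of pair transfer.---}
We prove that
\be
1<\eta<2\quad\text{for all } u>0,\ q>0,\ 0<\Lambda<\infty .
\label{eq:bound}
\ee
The upper bound is delicate, because $\eta\to2$ both as $U\to0$ and as $\Delta\to0$. Introduce the resolvent $R=F+FPR$. Its kernel is symmetric and is even under reflection of both arguments. We first determine the signs of its entries.

(i) \emph{$R_{oc}$, $z_c$ and $z_o$ are positive.} Following a device of Lieb and Wu~\cite{LiebWu}, we move the rapidity integral to the complement of $[-\Lambda,\Lambda]$. The operator $W=(1+f_2P_o)^{-1}f_1$ obeys
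\[
W=\zeta+\zeta f_1(1-P_o)W,\qquad \zeta=(1+f_2)^{-1}f_1 .
\]
The kernel of $\zeta$ is $[4u\cosh(\pi y/2u)]^{-1}$, which is positive and has integral $1/2$. Iteration therefore converges, and $W$ has a positive kernel. So does $S=f_1P_oW$. Moreover $S=B(1+B^\dag B)^{-1}B^\dag$ with $B=f_1P_o$ and $\|B\|\le1$, so $\|S\|\le1/2$. Eliminating the orbital components gives
\bea
&&R_{cc}=S+SP_cR_{cc},\qquad R_{oc}=W+WP_cR_{cc},\nn\\
&&\xi^c_c=1+SP_c\xi^c_c,\qquad \xi^c_o=WP_c\xi^c_c .\nn
\eea
All four quantities are convergent series of positive terms.

(ii) \emph{$R_{oo}$ is negative on $[-\Lambda,\Lambda]^2$.} We regard $q$ as a free parameter in $(0,\infty)$. Eliminating the charge component gives
\[
R_{oo}=-M-MP_oR_{oo},\qquad M=f_1(1-P_c)f_1 .
\]
Since $M\ge0$ as an operator, this is uniquely solvable for every $q$. As $q\to\infty$, the kernel of $M$ tends to zero uniformly on $[-\Lambda,\Lambda]^2$, and hence so does $R_{oo}$. On the other hand, $\partial_qR=R(\partial_qP)R$ and (i) give
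\[
\partial_qR_{oo}(\lambda,\lambda')=\sum_\pm R_{oc}(\lambda,\pm q)R_{oc}(\lambda',\pm q)>0 .
\]
Thus $R_{oo}$ increases to zero and is negative at finite $q$.

(iii) \emph{$\eta$ increases with $\Lambda$ at fixed $q$.} Differentiating Eq.~(\ref{eq:xi}), with an integration by parts for the second formula, gives
\bea
\partial_\Lambda\xi^a_b(y)&=&[R_{bo}(y,\Lambda)+R_{bo}(y,-\Lambda)]Z_{ao},\nn\\
\partial_y\xi^a_o(y)&=&[R_{oo}(y,-\Lambda)-R_{oo}(y,\Lambda)]Z_{ao}\nn\\
&&+[R_{oc}(y,-q)-R_{oc}(y,q)]Z_{ac}.\nn
\eea
Put $r_\pm=R_{oc}(\Lambda,\pm q)>0$ and $\rho=R_{oo}(\Lambda,-\Lambda)<0$. Then
\bea
dZ_{ac}/d\Lambda&=&(r_++r_-)Z_{ao},\nn\\
dZ_{ao}/d\Lambda&=&2\rho Z_{ao}+(r_--r_+)Z_{ac}.
\eea
It follows that $d(\det Z)/d\Lambda=2\rho\det Z$ and $d(z_c^2+z_o^2)/d\Lambda=4r_-z_cz_o+4\rho z_o^2$. Hence
\be
\frac{d\eta}{d\Lambda}=\frac{4z_c\,(r_-z_o-\rho z_c)}{(\det Z)^2}>0 .
\ee
At $\Lambda=0$, Eq.~(\ref{eq:xi}) gives $z_c=\det Z=1$ and
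\be
z_o=b\equiv\frac2\pi\arctan\frac qu ,
\label{eq:b}
\ee
so $\eta=1+b^2$. As $\Lambda\to\infty$, Eq.~(\ref{eq:Zinf}) gives $\eta\to2$. This proves Eq.~(\ref{eq:bound}).

A small $t_{sp}$ therefore opens the orbital gap for every $U>0$ and every $0<\Delta<\Delta_c$. The gap is a power of the tunneling,
\be
E_g\propto|g|^{1/(2-\eta)}\propto t_{sp}^{2/(2-\eta)} .
\label{eq:gap}
\ee

\paragraph*{Dominance of pairing.---}
Near saturation, $Q\to\pi n$ and $v_c\to2t\sin\pi n$. Up to relative corrections of order $\Lambda$, the rapidity density $\sigma$ and the dressed energy $\epsilon_o$ obey~\cite{Book}
\bea
2\pi\sigma(\lambda)&=&\int_{-\pi n}^{\pi n}dk\,f_1(\lambda-\sin k),\nn\\
\epsilon_o'(\lambda)&=&2t\int_{-\pi n}^{\pi n}dk\,\sin k\,f_1(\lambda-\sin k).\nn
\eea
Using $n_s=2\Lambda\sigma(0)$ and $v_o=\epsilon_o'(\Lambda)/2\pi\sigma(\Lambda)$, we recover the familiar softening
\be
v_o\simeq\pi n_s/m^*,\qquad m^*=[2\pi\sigma(0)]^2/\epsilon_o''(0).
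\label{eq:mass}
\ee
The mass $m^*$ is finite and positive, because $-yf_1'(y)>0$ for $y\neq0$. Equation~(\ref{eq:gammaBA}) now gives
\be
\gamma^2\simeq\frac{b^2v_cm^*}{4\pi n_s}\qquad(n_s\to0).
\label{eq:diverge}
\ee
Since $b>0$ at every finite $U$, $\gamma$ grows without bound. In the opposite limit $\Delta\to0$, Eq.~(\ref{eq:Zinf}) gives $\gamma\to\xi_0^2/2<1$.

Hence \emph{for every finite $U>0$, a small $t_{sp}$ makes the ladder superconducting in an interval of offsets below $\Delta_c$}. The ODW dominates at small $\Delta$, and the exact boundary is $\gamma=1$ in Eq.~(\ref{eq:gammaBA}). The pairing exponent $1/\gamma$ takes every value in $(0,1)$.

Near $n=1/2$ the integrals are elementary and give $m^*=\sqrt{1+u^2}/2t$. For $U=4t$ and small $n_s$, for example, $\gamma^2\simeq\sqrt2/(16\pi n_s)$, $\eta\to5/4$, and the gap exponent tends to $8/3$.

Physically, $b$ is the net charge of an $s$ fermion together with the hole it makes in the $p$ sea. Finite repulsion never screens this charge completely. The dilute $s$ fermions therefore dominate the compressibility, while the $p$ sea supplies the stiffness. Pair transfer locks the two into one mode with both properties.

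\paragraph*{Unequal hoppings.---}
We finally allow $\delta t>0$, which includes the model of Ref.~\cite{LiLiu}. Let $U\gg t$, with $\delta t$ and $\Delta$ of order $t^2/U$. At $U=\infty$ the charges are free spinless fermions, and their orbital labels form a degenerate pseudo-spin chain~\cite{OS}. The $\delta t$ term in Eq.~(\ref{eq:gauge}) preserves the sequence of labels, and each particle has $\langle\cos k\rangle=\sin(\pi n)/\pi n$. First-order degenerate perturbation theory thus gives
\[
H_{\rm eff}=J\sum_l\big({\bf S}_l\cdot{\bf S}_{l+1}-\tfrac14\big)+h\,(N_s-N_p),
\]
with
\be
J=\frac{4t^2}{U}\Big(n-\frac{\sin2\pi n}{2\pi}\Big),\quad
h=\Delta+\delta t\,\frac{\sin\pi n}{\pi n}.
\label{eq:Jh}
\ee
A single $s$ fermion is a magnon with minimum energy $2(h-J)$ and mass $m^*=n^2/J$.

The magnons have hard cores and repel on neighboring sites. The neglected interactions are smaller than $J$ by a factor $t/U$, and at fixed $\mu$ they decay as $1/r^3$~\cite{SK}, so they cannot bind the magnons. Dilute magnons are then free fermions, with grand potential
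\[
\Omega=\Omega_0(\mu)+2(h-J)n_s+\frac{\pi^2n_s^3}{6m^*}+\dots
\]
Here $h$ and $J$ are evaluated at the density of the $p$ sea, for which $d\mu/dn=\pi v_c$. The magnon charge is therefore
\be
b=-2\frac{\partial(h-J)}{\partial\mu}=\frac{2(J'-h')}{\pi v_c},
\label{eq:bstrong}
\ee
where primes denote $d/dn$. For $\delta t=0$, these values of $b$ and $m^*$ agree with the large-$u$ limits of Eqs.~(\ref{eq:b}) and (\ref{eq:mass}).

As in Refs.~\cite{Balents,MML}, pair transfer creates two magnons and removes the charge $2b$ from the $p$ sea. Its dimension is $1+b^2<2$. Minimizing $\Omega$ over $n_s$ gives $\chi=1/v_c+b^2/v_o$ with $v_o=\pi n_s/m^*$, while ${\cal D}\simeq v_c$. Thus $4\gamma^2=1+b^2v_c/v_o$, and pairing dominates for
\be
0<n_s<n_s^*=\frac{4n^2(J'-h')^2}{3\pi^3v_cJ}.
\label{eq:window}
\ee
The range of $s$ densities shrinks only as $t/U$.

For $\Delta=0$, $h$ decreases from $\delta t$ to zero as $n$ goes from $0$ to $1$, while $J$ increases from zero. There is thus a unique onset filling $n_L$, at which $h=J$, and $b>0$. Above it, $\mu$ has risen by $\pi v_on_s/2b$, so that
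\[
n-n_L=bn_s\Big(1+\frac{v_o}{2b^2v_c}\Big).
\]
At $\gamma=1$ we have $v_o=b^2v_c/3$. The superconducting fillings are therefore $0<n-n_L<7bn_s^*/6$.

These formulas also apply at any fixed $U$ when $\delta t\to0$. Then $n_L\to0$, and the $\delta t$ term acts as an offset up to relative corrections of order $n^2$. The Bethe ansatz expressions take their large-$u$ form as soon as $\pi n\ll u$. Expanding in $n$ gives $J=8\pi^2t^2n^3/3U$, $b=8nt/U$ and $n_s^*=16n^2t/\pi^2U$. Hence \emph{the model of Ref.~\cite{LiLiu} has a superconducting phase at every finite $U>0$}. To leading order in $\delta t$, and for small $t_{sp}$, it occupies
\be
0<n-n_L<\frac{56\,\delta t}{\pi^4U},\qquad
n_L\simeq\Big(\frac{3U\delta t}{8\pi^2t^2}\Big)^{1/3}.
\ee
This is the low-density regime, where $g\ne0$ was shown above.

\paragraph*{Discussion of dipolar tails.---}
In the asymmetric ladder, superconductivity rests on strict inequalities: $\gamma>1$, and either $Y+G>0$ or $\eta<2$. A $1/r^3$ tail is summable and changes the couplings continuously, so a sufficiently weak tail preserves the phase. At large $U$ the tail should be small compared with $J$. The conservation law of the symmetric ladder, in contrast, is broken by a generic orbital-dependent tail.

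\section{Conclusion}

Superconductivity from repulsion in the asymmetric $sp$ ladder requires neither special hoppings at weak coupling nor a weak interaction. At small $U$ it occurs at every generic filling with four Fermi points. For small $t_{sp}$ and equal or nearly equal intraorbital hoppings, it occurs at every finite $U$, with exponents known exactly.

The strong-coupling results need $E_g$ to be small compared with the Fermi energy of the $s$ fermions, so a larger $\gamma$ comes with a smaller gap. They do not describe the transition at the onset itself~\cite{Sitte,Meng}. Large $U$ together with $t_s\ll t_p$ is also not covered. In experiments, the offset can be tuned through the well depths. The pairing regime would appear as a single-particle gap accompanied by a strongly enhanced compressibility, which is measurable from density profiles.

\begin{thebibliography}{99}

\bibitem{Wirth} G. Wirth, M. \"Olschl\"ager, and A. Hemmerich, Nat. Phys. {\bf 7}, 147 (2011).

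\bibitem{LZL} X. Li, E. Zhao, and W. V. Liu, Nat. Commun. {\bf 4}, 1523 (2013).

\bibitem{Kang} J. H. Kang, J. H. Han, and Y. Shin, New J. Phys. {\bf 22}, 013023 (2020).

\bibitem{LiLiu} X. Li and W. V. Liu, \emph{Orbital coupled dipolar fermions in an asymmetric optical ladder}, arXiv:1210.1859.

\bibitem{LLH} U. Ledermann and K. Le Hur, Phys. Rev. B {\bf 61}, 2497 (2000).

\bibitem{Starykh} O. A. Starykh, D. L. Maslov, W. H\"ausler, and L. I. Glazman, \emph{Gapped phases of quantum wires}, arXiv:cond-mat/9911286.

\bibitem{MML} J. S. Meyer, K. A. Matveev, and A. I. Larkin, Phys. Rev. Lett. {\bf 98}, 126404 (2007).

\bibitem{Sitte} M. Sitte, A. Rosch, J. S. Meyer, K. A. Matveev, and M. Garst, Phys. Rev. Lett. {\bf 102}, 176404 (2009).

\bibitem{Meng} T. Meng, M. Dixit, M. Garst, and J. S. Meyer, \emph{Quantum phase transition in quantum wires controlled by an external gate}, arXiv:1101.0216.

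\bibitem{Mahyaeh} I. Mahyaeh, T. K\"ohler, A. M. Black-Schaffer, and A. Kantian, \emph{Superconducting pairing from repulsive interactions of fermions in a flat-band system}, arXiv:2111.03321.

\bibitem{CrepelFu} V. Cr\'epel and L. Fu, Sci. Adv. {\bf 7}, eabh2233 (2021).

\bibitem{Giamarchi} T. Giamarchi, \emph{Quantum Physics in One Dimension} (Oxford University Press, 2004).

\bibitem{FK} H. Frahm and V. E. Korepin, Phys. Rev. B {\bf 42}, 10553 (1990); {\bf 43}, 5653 (1991).

\bibitem{Book} F. H. L. Essler, H. Frahm, F. G\"ohmann, A. Kl\"umper, and V. E. Korepin, \emph{The One-Dimensional Hubbard Model} (Cambridge University Press, 2005).

\bibitem{Woy} F. Woynarovich, J. Phys. A {\bf 22}, 4243 (1989).

\bibitem{LiebWu} E. H. Lieb and F. Y. Wu, Physica A {\bf 321}, 1 (2003).

\bibitem{OS} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).

\bibitem{SK} M. Schecter and A. Kamenev, Phys. Rev. Lett. {\bf 112}, 155301 (2014).

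\bibitem{Balents} L. Balents, Phys. Rev. B {\bf 61}, 4429 (2000).

\end{thebibliography}

\end{document}
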